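\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\nn}{\medskip\noindent}
\begin{document}

\title{\bf Complete Weak Loop Corrections in Presence of $ZZ'$ Mixing
from an Average over Standard Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We treat $ZZ'$ mixing and weak loops together, for one Higgs doublet and
any number of extra $U(1)$ bosons, without expanding in mixing angles or
mass ratios. We show that the electroweak neutral propagators are weighted
averages of Standard Model propagators with a common $W$ mass and different
$Z$ masses. Apart from lines ending on a vector current such as $B-L$, this
reduces diagrams of any loop order to Standard Model integrands.
We derive the complete one-loop corrections to the $W$ mass, the partial $Z$
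widths and the form factors of fermion pair production, with the $Z'$ bosons
inside the loops. For $M_W$ and the leptonic form factors the formulae also
hold in all orders $\alpha\alpha_s^n$. If the new bosons couple through
hypercharge only, the effective weak mixing angle is the average of one
explicit function of their masses, whatever their number.
\end{abstract}

\section{Introduction}

Additional neutral gauge bosons are among the simplest extensions of the
Standard Model (SM) \cite{reviews}. If they cannot be produced, they must be
found through small changes of precisely measured reactions, above all
\begin{equation}
e^+e^-\longrightarrow(\gamma,Z,Z',\dots)\longrightarrow f\bar f(\gamma),
\qquad\qquad
\mu^-\longrightarrow e^-\bar\nu_e\nu_\mu(\gamma).
\label{reac}
\end{equation}
A $Z'$ enters the predictions in three ways:
\begin{itemize}
\item its exchange and its mixing with the $Z$ change the Born amplitudes;
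\item the standard loops act on these changed amplitudes;
\item it propagates inside the loops.
\end{itemize}
Leike, Riemann and Riemann \cite{LRR} treat the first effect exactly. They
model the second by multiplying the SM form factors $\rho,\kappa$ with
mixing factors, and they omit the third. This leaves an error of the order
mixing $\times$ loop.

\nn
Loops with one $Z'$ were studied early for muon decay \cite{MS,DS}.
Complete one-loop predictions of $M_W$ with one $Z'$ and one singlet scalar
were obtained by P\'eli and Tr\'ocs\'anyi \cite{PT} and by Dittmaier, Rehberg
and Rzehak \cite{DRR}. The latter renormalise their dark sector model
completely, and the work is continued in the thesis \cite{Reh}. We have not
compared formulae with that thesis and claim no priority for one-loop results
in that particular model. The oblique corrections with one dark $U(1)$ are
given in \cite{CE}. For a heavy $Z'$ one may use the effective theory, where
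the pole observables are known to one loop at dimension six \cite{DG}.
Models with any number of $Z'$ bosons were analysed in \cite{FLB}, neglecting
the products of $Z'$ effects and loops.

\nn
Here we show that a new diagrammatic calculation is not needed for each such
model. Our results are:
\begin{itemize}
\item the reduction formula (\ref{reduction}), which holds in every loop
order and for any number $N$ of extra bosons;
\item the complete one-loop expressions (\ref{MW})--(\ref{kappaf}) and
(\ref{amp}) for $M_W$, the $Z$ couplings and the scattering amplitude. They
are exact in the mixing and include direct couplings to charges like $B-L$;
\item the relation (\ref{null}) between $M_W$, $M_Z$ and
$\sin^2\theta_{\rm eff}$, and the $N$-independent bound (\ref{bound}).
\end{itemize}
To our knowledge the reduction formula is new, and complete one-loop results
for arbitrary $N$ have not been given before. Several ingredients are known.
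For $N=1$, the Born sum rules are equivalent to relations in
\cite{PT,DRR,BHS}, and our weights are the squared sine and cosine of the
Goldstone mixing angle of \cite{DRR}. An analogous average over Higgs masses
is familiar from singlet models \cite{HB}. The absorption of universal vertex
parts into self energies follows Kennedy and Lynn \cite{KL}. All SM loop
functions are taken from \cite{Sir,Hol,Den}.

\nn
We assume one Higgs doublet. This covers dark photons, $Z_{B-L}$,
$L_\mu-L_\tau$, and the $U(1)$ parts of the $\chi$ and left-right models. It
does not cover the $\psi$ and $\eta$ models of $E_6$, which \cite{LRR} allows
for in its approximation. We evaluate no electroweak two-loop integrals, and
we present no code and no fit.

\nn
Section 2 contains the Born relations and section 3 the reduction formula.
The renormalisation is carried out in section 4. Sections 5 and 6 give the
pole observables and the scattering form factors, and section 7 lists the
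steps of an application. Appendix A specifies some models and adds singlet
Higgs fields. Appendix B collects the loop functions and several analytic
tests.

\section{Gauge Boson Mixing}

We absorb the coupling constants into the gauge fields. With the abelian
fields $A=(B,C^1,\dots,C^N)$, the Lagrangian is
\begin{gather}
\mathcal L=-\frac{1}{4g^2}W^a_{\mu\nu}W^{a\mu\nu}
-\frac14K_{ij}A^i_{\mu\nu}A^{j\mu\nu}
+\frac12(\partial_\mu\sigma-mC_\mu)^2+\mathcal L_{\rm matter},
\label{lag}\\
D_\mu=\partial_\mu-i\,(T^aW^a_\mu+YB_\mu+X\cdot C_\mu).
\end{gather}
The matrix $K$ is positive definite. The $\sigma$ are $N$ St\"uckelberg
fields, $m$ is an invertible matrix, and we write $m^2$ for $m^Tm$.
Masses generated by singlet Higgs fields are treated in Appendix A.

The charges $X$ vanish for the Higgs doublet. This is no restriction, because
a multiple of $Y$ can be moved into $B$, which only changes $K$. Gauge
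invariance of the Yukawa couplings then makes $X$ vector-like and equal for
both members of a doublet. We take $X$ flavour diagonal, universal for quarks
and anomaly free, with massless right-handed neutrinos if needed. All fermion
masses except $m_t$ are neglected against the boson masses.

\nn
As neutral fields we use $Z\equiv W^3-B$, $B$ and $C$. They couple to the
charges
\begin{equation}
q=(T_3,\,Q,\,X).
\end{equation}
Let $t$ be the squared momentum, $F=v^2/4$ and $w=M_W^2=g^2F$. The inverse
Born propagator is
\begin{equation}
\Gamma^0(t)=t\cK-\cM^2=
\begin{pmatrix}
t/g^2-F& t/g^2&0\\
t/g^2& t/e^2& tK_{BC}\\
0& tK_{CB}& tK_{CC}-m^2
\end{pmatrix},
\qquad \frac1{e^2}=\frac1{g^2}+K_{BB}.
\label{G0}
\end{equation}
The mass eigenstates solve $\Gamma^0(z_k)u_k=0$ with
$u_k^T\cK u_l=\delta_{kl}$. Besides the photon, $u_\gamma=(0,e,0)$, there are
$N+1$ states $Z_k$ with $z_k=M_k^2>0$. The observed $Z$ has $k=1$ and need not
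be the lightest. The propagator is
\begin{equation}
D(t)=\Gamma^0(t)^{-1}=\frac{u_\gamma u_\gamma^T}{t}
+\sum_k\frac{u_ku_k^T}{t-z_k}.
\label{spec}
\end{equation}
The first row of (\ref{G0}) does not contain the new parameters. It gives
\begin{equation}
u_k^B=-s_k^2\,u_k^Z,\qquad s_k^2\equiv1-c_k^2\equiv1-\frac{w}{z_k}.
\end{equation}
We choose $u_k^Z\ge0$ and define the weights $r_k=F(u_k^Z)^2/z_k\ge0$. A
fermion $f$ of chirality $\sigma=L,R$ then couples to $Z_k$ with
\begin{equation}
g_k^{f\sigma}=q^{f\sigma}\!\cdot u_k
=\sqrt{r_kz_k/F}\;\bigl(T_3^{f\sigma}-s_k^2Q_f\bigr)+x_k^f,
\qquad x_k^f=X_f\cdot u_k^C .
\label{gk}
\end{equation}
Apart from $x_k^f$ and the factor $\sqrt{r_k}$, this is the coupling of a
standard $Z$ boson of mass $M_k$.

\nn
Now let $t\to0$ in the $(Z,Z)$ and $(Z,B)$ entries of $\Gamma^0D=1$. Only
$D_{BB}$ has a photon pole, so that $-FD_{ZZ}(0)=1$ and $FD_{ZB}(0)=e^2/g^2$.
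With (\ref{spec}) these equations read
\begin{equation}
\sum_kr_k=1,\qquad e^2=g^2\sum_kr_ks_k^2 .
\label{sum}
\end{equation}
The $r_k$ are thus a probability distribution, and we write
$\av{f}=\sum_kr_kf(z_k)$.

Let SM$(z)$ denote the Standard Model with the same $g$, $F$, Higgs and
fermion masses, but with squared $Z$ mass $z$. With $s_z^2=1-w/z$, its
propagator for the fields $(Z,B)$ is
\begin{equation}
D^{\rm SM}(t;z)=\frac{g^2s_z^2}{t}\begin{pmatrix}0&0\\0&1\end{pmatrix}
+\frac{z/F}{t-z}\begin{pmatrix}1&-s_z^2\\-s_z^2&s_z^4\end{pmatrix}.
\end{equation}
For $z<w$ this formula serves as the definition. Comparing with (\ref{spec})
and using (\ref{sum}) for the photon pole, we find
\begin{equation}
D_{ab}(t)=\av{D^{\rm SM}_{ab}(t;z)},\qquad a,b\in\{Z,B\}.
\label{avD}
\end{equation}

\nn
For $N=1$, Ref.~\cite{LRR} uses $\sin^2\theta_W=e^2/g^2$, the mixing angle
$\theta_M$, and
$\rho_{mix}=M_W^2/(M_1^2\cos^2\theta_W)
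=\cos^2\theta_M+\sin^2\theta_M\,M_2^2/M_1^2$.
In these variables the solution of (\ref{sum}) is
\begin{equation}
r_1=\frac{\cos^2\theta_M}{\rho_{mix}},\qquad
r_2=\frac{\sin^2\theta_M}{\rho_{mix}}\,\frac{M_2^2}{M_1^2}.
\end{equation}

\section{Loop Diagrams in Presence of $Z,Z'$ Mixing}

Loops also contain Goldstone bosons and ghosts, so (\ref{avD}) must be
extended to them. Let $\mathcal A$ collect all gauge fields and $\varphi$ all
Goldstone fields, including $\sigma$, and extend $\cK$ and $\cM^2$ to the
charged fields. The Goldstone kinetic term is
$\frac12(\partial\varphi-E\mathcal A)^2$ with $E^TE=\cM^2$. The row of $E$
that belongs to the neutral doublet Goldstone boson $\chi$ is
$(\sqrt F,0,0)$. The 't~Hooft--Feynman gauge is defined by
\begin{equation}
\mathcal L_{\rm gf}=-\tfrac12\,\mathcal F^T\cK^{-1}\mathcal F,\qquad
\mathcal L_{\rm gh}=-\bar c^{\,T}\delta_c\mathcal F,\qquad
\mathcal F=\cK\,\partial\!\cdot\!\mathcal A+E^T\varphi ,
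\end{equation}
where $\delta_c$ is a gauge variation with the ghost $c$ as parameter.

\nn
{\em Propagators.} The vector propagator is $-ig_{\mu\nu}D(t)$. The free part
of $\mathcal L_{\rm gh}$ is $\bar c^{\,T}(t\cK-\cM^2)c$, so the ghost
propagator is $iD(t)$. For the Goldstone fields we use
\[
(t-E\cK^{-1}E^T)^{-1}=\frac1t\bigl[1+E\,(t\cK-E^TE)^{-1}E^T\bigr].
\]
Together with $\sum r_k=1$ this gives
\begin{equation}
D_{\chi\chi}(t)=\frac{1+FD_{ZZ}(t)}{t}=\sum_k\frac{r_k}{t-z_k}.
\label{avchi}
\end{equation}
The propagators of the charged fields, the Higgs boson and the fermions are
those of the SM.

\nn
{\em Vertices.} The parameters $K$ and $m$ occur only in quadratic terms of
(\ref{lag}), and $\mathcal L_{\rm gf}$ is quadratic. The ghost vertices have
two sources. One is the commutator in $\delta_cW^a$, which is multiplied by
$1/g^2$. The other is the field dependent variation of the doublet, which is
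multiplied by $\sqrt F$. Hence no vertex depends on $K$ or $m$, and no vertex
of SM$(z)$ depends on $z$. The fields $\sigma$ and the ghosts of $C$ have no
vertices. The only new vertex is the vector coupling $X\cdot C$ to fermions.

\nn
We call a line {\em neutral} if it is a neutral vector, a neutral ghost or a
$\chi$ line. Consider a diagram with $n$ internal neutral lines, none of which
ends on the new vertex. Its integrand is linear in each of the $n$
propagators, and each of them is an average by (\ref{avD}) or (\ref{avchi}).
This proves the {\bf reduction formula}
\begin{equation}
\boxed{\;I=\sum_{k_1,\dots,k_n}r_{k_1}\cdots r_{k_n}\,
I^{\rm SM}(z_{k_1},\dots,z_{k_n})\;}
\label{reduction}
\end{equation}
Here $I^{\rm SM}$ is the same unrenormalised SM diagram, with the $j$-th
neutral line taken from SM$(z_{k_j})$. Being an identity of integrands,
(\ref{reduction}) holds in every loop order. For $X=0$ it applies to all
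diagrams.

\nn
A one-loop gauge boson self energy or fermion vertex has {\em at most one}
neutral line. For an external $W$ this follows from charge conservation. For
an external neutral vector it holds because no cubic vertex joins that vector
to two neutral lines. The boxes of muon decay have one neutral line as well.
In all these cases (\ref{reduction}) is the average of an ordinary SM result.
The only one-loop diagrams for (\ref{reac}) with $n=2$ are the neutral boxes
of $e^+e^-\to f\bar f$.

Gluon corrections to these diagrams add no neutral line. For $X=0$, the mixed
QCD--electroweak vertex corrections \cite{CK} are therefore averaged in the
same way.

\section{Renormalisation in Presence of $Z,Z'$ Mixing}

{\em Self energies.} We label the neutral self energies by the charges
$3,Q,X$ and denote the charged one by $\Pi_{11}$. They are added to the
inverse propagator. The field $B$ at fixed $Z$ couples only to charged
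particles, so $\Pi_{QQ}$ and $\Pi_{3Q}$ contain no neutral line and equal
their SM values. By (\ref{reduction}),
\begin{equation}
\Pi_{33}(t)=\av{\Pi_{33}^{\rm SM}(t;z)},\qquad
\Pi_{11}(t)=\av{\Pi_{11}^{\rm SM}(t;z)}.
\end{equation}
The entries with an index $X$ are pure fermion loops. All functions are listed
in Appendix B. Tadpoles only shift the bare value of $F$ and drop out.

\nn
{\em Vertices.} We set the photonic corrections aside; they are those of QED.
Let $n=(1,1,0)$, so that the isospin partner of $f$ has the charges
$q-2T_3n$. Including the fermion self energies, a neutral vertex receives
three contributions. In units of $1/(16\pi^2)$ they are \cite{Hol}
\begin{align*}
&q\,(g_k^{f\sigma})^2\Lambda_2(t,z_k) &&\text{from $Z_k$ exchange},\\
&(q-2T_3n)\,\tfrac12g^2\Lambda_2(t,w)\,\delta_{\sigma L}
 &&\text{from $W$ exchange},\\
&nT_3\,g^2\,[3\Lambda_3(t,w)+2L_w] &&\text{from the triple gauge vertex},
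\end{align*}
where $L_a=B_0(0,a,a)$. Their sum replaces $q$ by
$q\,(1+\delta^{f\sigma})+nT_3\lambda$, with
\begin{align}
\delta^{f\sigma}(t)&=\frac1{16\pi^2}\Bigl[\sum_k(g_k^{f\sigma})^2
\Lambda_2(t,z_k)+\delta_{\sigma L}\frac{g^2}2\Lambda_2(t,w)\Bigr],
\label{delta}\\
\lambda(t)&=\frac{g^2}{16\pi^2}\bigl[2L_w+3\Lambda_3(t,w)-\Lambda_2(t,w)\bigr].
\end{align}
The term with $\lambda$ is a coupling $\lambda T_3W^3$. We remove it by
rescaling $W^3\to(1-\lambda)W^3$ at fixed $B$ and $C$, as in \cite{KL}.
Inserted into (\ref{G0}), this changes the self energies to
\begin{equation}
\hat\Pi_{33}=\Pi_{33}-\frac{2(t-w)}{g^2}\lambda,\quad
\hat\Pi_{3Q}=\Pi_{3Q}-\frac{2t-w}{g^2}\lambda,\quad
\hat\Pi_{QQ}=\Pi_{QQ}-\frac{2t}{g^2}\lambda .
\end{equation}
One has $\hat\Pi_{3Q}(0)=0$. The photon therefore stays massless and couples
to $Q$ alone.

\nn
{\em Muon decay.} After subtraction of the QED correction of the Fermi model,
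the vertices and boxes of SM$(z)$ give \cite{Sir,Den}
\begin{equation}
\delta^{\rm SM}_{VB}(z)=\frac{g^2}{16\pi^2}
\Bigl[4L_w+6+\frac{7-4s_z^2}{2s_z^2}\ln\frac wz\Bigr].
\end{equation}
The subtracted term is proportional to $e^2=\av{g^2s_z^2}$ and is thus an
average, too.

It remains to find the dependence on $X$. We write the left-handed couplings
of $\nu_\ell$ and $\ell$ as $y_k^\ell\pm d_k/2$. By (\ref{gk}), $d_k$ does not
contain $X$, and
\[
y_k^\ell=\hat y_k+x_k^\ell,\qquad \hat y_k=\tfrac12s_k^2\sqrt{r_kz_k/F}.
\]
At $t=0$, the Ward identity combines the abelian $W$ vertex and the lepton
self energies into a multiple of $(g_k^\nu-g_k^\ell)^2=d_k^2$. The two
non-abelian vertex diagrams have opposite signs and also give $d_k^2$.

The four $WZ_k$ boxes share the integral $I_k=w\ln(z_k/w)/(z_k-w)$. Their
Dirac algebra gives the factor $1$ for the crossed and $-4$ for the direct
boxes (cf.\ \cite{MS}). Relative to the Born term they sum to
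\[
\frac{I_k}{16\pi^2}\bigl[g_k^\mu g_k^e+g_k^{\nu_\mu}g_k^{\nu_e}
-4g_k^\mu g_k^{\nu_e}-4g_k^{\nu_\mu}g_k^e\bigr]
=\frac{I_k}{16\pi^2}\Bigl[\frac52d_k^2-6y_k^ey_k^\mu\Bigr].
\]
Hence
\begin{equation}
\delta_{VB}=\av{\delta_{VB}^{\rm SM}}
-\frac{6}{16\pi^2}\sum_kI_k\,\bigl(y_k^ey_k^\mu-\hat y_k^2\bigr).
\label{dVB}
\end{equation}

\nn
{\em Input parameters.} From now on bare parameters carry an index $0$, $w$ is
the squared pole mass of the $W$, and
\begin{equation}
F=\frac1{4\sqrt2G_\mu},\qquad g^2=\frac wF,\qquad e^2=4\pi\alpha .
\end{equation}
The muon lifetime, the $W$ pole and the Thomson limit give
\begin{equation}
\frac1F=\frac{1+\delta_{VB}}{F_0-\Pi_{11}(0)},\qquad
F_0=\frac w{g_0^2}+\re\Pi_{11}(w),\qquad
\frac1{e^2}=\frac1{e_0^2}+\hat\Pi_{QQ}'(0).
\end{equation}
The first two conditions imply
\begin{equation}
\frac1{g_0^2}=\frac{1+\Delta_W}{g^2},\qquad
\Delta_W=\delta_{VB}+\frac{\Pi_{11}(0)-\re\Pi_{11}(w)}F .
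\end{equation}
The divergences of $\Pi_{QX}$ and $\Pi_{XX}$ are proportional to $t$. We absorb
them into $K_{BC}$ and $K_{CC}$ by $\overline{\rm MS}$ subtraction. The
function $\Pi_{3X}$ is finite, and $m$ needs no counterterm. No mixing angle
has to be renormalised. The renormalised inverse propagator is
\begin{equation}
\Gamma(t)=\Gamma^0(t)+
\begin{pmatrix}
S_{33}&S_{3Q}&\Pi_{3X}\\ S_{3Q}&S_{QQ}&\Pi_{QX}\\ \Pi_{X3}&\Pi_{XQ}&\Pi_{XX}
\end{pmatrix},
\label{Gren}
\end{equation}
with
\begin{equation}
\begin{split}
S_{33}&=\hat\Pi_{33}(t)-\re\Pi_{11}(w)+(t-w)\Delta_W/g^2,\\
S_{3Q}&=\hat\Pi_{3Q}(t)+t\Delta_W/g^2,\\
S_{QQ}&=\hat\Pi_{QQ}(t)-t\,\hat\Pi_{QQ}'(0).
\end{split}
\label{S}
\end{equation}
Appendix B shows that these are finite for each term of the average
separately. The light quark part of $S_{QQ}$ is taken from data, as in the SM.

\section{$W$ Mass and Partial $Z$ Widths in Presence of $Z,Z'$ Mixing}

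In this section we take real parts of all loop functions. We assume that
$\Gamma_{XX}(M_Z^2)$ is invertible and that the other resonances are well
separated from the $Z$. If they overlap with it (see \cite{LY}), the
amplitude (\ref{amp}) should be used directly.

Eliminating the fields $C$ from (\ref{Gren}) leaves the $2\times2$ matrix
$\bar\Gamma_{ab}=\Gamma_{ab}-\Gamma_{aX}\Gamma_{XX}^{-1}\Gamma_{Xb}$. To one
loop,
\begin{equation}
\bar\Gamma_{33}=\frac{t-w}{g^2}+S_{33},\qquad
\bar\Gamma_{3Q}=\frac t{g^2}+\bar S_{3Q},\qquad
\bar\Gamma_{QQ}=\frac t{e^2}+t\,h(t)+S_{QQ},
\end{equation}
where
\begin{equation}
h(t)=-\frac1t\,\Gamma_{QX}\Gamma_{XX}^{-1}\Gamma_{XQ},\qquad
\bar S_{3Q}=S_{3Q}-\Gamma_{3X}\Gamma_{XX}^{-1}\Gamma_{XQ}.
\end{equation}
We further set $s_1^2=1-M_W^2/M_Z^2$, with the physical masses, and
\[
S_Z=S_{33}-2s_1^2\bar S_{3Q}+s_1^4S_{QQ}.
\]

\nn
The $Z$ pole lies at $\bar\Gamma_{33}\bar\Gamma_{QQ}=\bar\Gamma_{3Q}^2$. In
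Born approximation this means $1/e^2+h=1/(g^2s_1^2)$. Expanding to first order
in the $S$, and keeping $h$ exact, we obtain the $W$ mass from
\begin{equation}
M_W^2\Bigl(1-\frac{M_W^2}{M_Z^2}\Bigr)=\frac{\pi\alpha}{\sqrt2G_\mu}\,
\frac{1+\Delta r}{1+4\pi\alpha\,h(M_Z^2)},\qquad
\Delta r=-\frac{g^2S_Z(M_Z^2)}{M_Z^2-M_W^2}.
\label{MW}
\end{equation}

At the pole, the null vector of $\Gamma$ is $(1,-\bar s^2,\xi)$ with
$\bar s^2=\bar\Gamma_{33}/\bar\Gamma_{3Q}$. Explicitly, at $t=M_Z^2$,
\begin{equation}
\bar s^2=s_1^2\Bigl[1+\frac{g^2S_{33}}{M_Z^2-M_W^2}
-\frac{g^2\bar S_{3Q}}{M_Z^2}\Bigr],\qquad
\xi=\Gamma_{XX}^{-1}\bigl(\bar s^2\,\Gamma_{XQ}-\Gamma_{X3}\bigr).
\label{sbar}
\end{equation}

We write the residue of
$(\Gamma^{-1})_{ZZ}=(\bar\Gamma_{33}-\bar\Gamma_{3Q}^2/\bar\Gamma_{QQ})^{-1}$
as $\bar\rho M_Z^2/F$. Its inverse is the $t$ derivative of
$R=\bar\Gamma_{33}-2\bar s^2\bar\Gamma_{3Q}+\bar s^4\bar\Gamma_{QQ}$ at fixed
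$\bar s^2$. Since $R$ vanishes at the pole, $R'=t\,(R/t)'$ there. This gives
\begin{equation}
\frac1{\bar\rho}=1+\frac{M_Z^4}{F}
\Bigl[\bar s^4h'(t)+\frac{d}{dt}\frac{S_Z(t)}{t}\Bigr]_{t=M_Z^2}.
\label{rhobar}
\end{equation}

\nn
The effective couplings and the partial widths are now
\begin{equation}
\begin{split}
\bar g^{f\sigma}&=\sqrt{\bar\rho M_Z^2/F}\;
\bigl(T_3^{f\sigma}-\bar s^2Q_f+X_f\!\cdot\xi\bigr)
\bigl(1+\delta^{f\sigma}(M_Z^2)\bigr),\\
\Gamma_f&=\frac{c_fM_Z}{24\pi}\bigl[(\bar g^{fL})^2+(\bar g^{fR})^2\bigr],
\end{split}
\label{geff}
\end{equation}
where $c_f$ includes colour and the usual final state radiation factors. For a
charged fermion, the form factors are defined by
$\bar g^{f\sigma}=\sqrt{\rho_fM_Z^2/F}\,
(T_3^{f\sigma}-Q_f\sin^2\theta^f_{\rm eff})$. With
$\bar s_f^2=\bar s^2-X_f\cdot\xi/Q_f$, we get
\begin{align}
\rho_f&=\bar\rho\,\bigl[1+2\delta^{fL}
+4|Q_f|\bar s_f^2\,(\delta^{fR}-\delta^{fL})\bigr],
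\label{rhof}\\
\sin^2\theta_{\rm eff}^f&=\bar s_f^2\,\bigl[1+(1-2|Q_f|\bar s_f^2)
(\delta^{fR}-\delta^{fL})\bigr].
\label{kappaf}
\end{align}
These replace $\rho_f^M$ and $\kappa_f^M\sin^2\theta_W$ of \cite{LRR}.

For $b_L$ one must add to $q$ the $m_t$ dependent parts
$(\tau_3,\tau_Q,\tau_X)$ of the charged boson vertex and self energy diagrams.
These have no neutral line, so $\tau_3$ and $\tau_Q$ are the SM functions
\cite{bvertex}. Since $X$ is vector-like and not carried by the bosons,
$\tau_X$ is $X_b$ times the coefficient of $Q_t$ in $\tau_Q$ at fixed
$Q_t-Q_b$.

In $M_W$ and the leptonic form factors, the terms of order $\alpha\alpha_s^n$
are gluon corrections to the quark loops in the $\Pi_{ab}$. They enter
linearly. Equations (\ref{MW})--(\ref{kappaf}) hence remain valid in these
orders if the QCD corrected current correlators are inserted.

\nn
Let us now consider $X=0$, i.e.\ any number of bosons coupled through
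hypercharge. Then $\bar S_{3Q}=S_{3Q}$, and $\Delta_W$ cancels in
(\ref{sbar}). The function $h$ does not appear in (\ref{sbar}) or
(\ref{kappaf}), and every remaining term is an average. We arrive at
\begin{equation}
\boxed{\;\sin^2\theta^f_{\rm eff}=\Bigl(1-\frac{M_W^2}{M_Z^2}\Bigr)
\Bigl[1+\sum_kr_k\,\mathcal R_f(M_k^2)\Bigr]\;}
\label{null}
\end{equation}
with a function that does not depend on the model. For $f\ne b$ it is
\begin{equation}
\begin{split}
\mathcal R_f(z)={}&g^2\,\re\Bigl[
\frac{\hat\Pi^{\rm SM}_{33}(M_Z^2;z)-\Pi^{\rm SM}_{11}(w;z)}{M_Z^2-w}
-\frac{\hat\Pi_{3Q}(M_Z^2)}{M_Z^2}\Bigr]\\
&-\frac{g^2}{16\pi^2}(1-2|Q_f|s_1^2)\,\re\Bigl[
\frac{z}{4w}(1-4|Q_f|s_z^2)\Lambda_2(M_Z^2,z)
+\frac12\Lambda_2(M_Z^2,w)\Bigr].
\end{split}
\label{kernel}
\end{equation}
The new parameters enter (\ref{null}) only inside the loop term, so their
renormalisation scheme is irrelevant at this order.

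The value $\mathcal R_f(M_Z^2)$ is the SM correction $\kappa_f-1$. Let
$\Delta_f$ be the difference between (\ref{null}) and its SM value at the same
$G_\mu$, $M_W$ and $M_Z$. Since the weights are non-negative and sum to one,
\begin{equation}
|\Delta_f|\le s_1^2\,(1-r_1)\,
\max_{k\ge2}\bigl|\mathcal R_f(M_k^2)-\mathcal R_f(M_Z^2)\bigr| .
\label{bound}
\end{equation}
Here $r_1$ is the Born value of $\rho_f$ and is measured by the $Z$ widths.
The bound does not depend on the number of bosons. The quark loops do not
depend on $z$, so that for leptons $\Delta_f$ has no correction of order
$\alpha\alpha_s^n$ at all.

\nn
For heavy bosons, Appendix B gives, up to terms bounded for $z\to\infty$,
\begin{equation}
\mathcal R_f(z)\simeq-\frac{g^2}{16\pi^2}\ln\frac z{M_Z^2}
\Bigl[\frac{3M_H^2+9M_W^2}{4(M_Z^2-M_W^2)}+\frac1{12}
+\frac{(1-2|Q_f|s_1^2)(1-4|Q_f|)}{6c_1^2}\Bigr].
\label{log}
\end{equation}
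At fixed couplings $r_k=O(1/z_k)$, so heavy bosons decouple. With the measured
masses, the logarithmic term for leptons is
\[
\Delta_\ell\simeq-0.0084\sum_{k\ge2}r_k\ln\frac{M_k^2}{M_Z^2}.
\]
For $r_2=10^{-3}$ and $M_2=5$~TeV it amounts to $-7\times10^{-5}$. This term is
absent from the multiplicative rule of \cite{LRR}.

The two treatments also differ in the leading $m_t^2$ term. Keeping only
$S_{33}=F\delta\rho$, with $\delta\rho=3G_\mu m_t^2/(8\sqrt2\pi^2)$,
eq.~(\ref{sbar}) gives $s_1^2+c_1^2\delta\rho$. For the same Born couplings,
the multiplicative rule gives $s_1^2(1+\delta\rho\cot^2\theta_W)$. The latter
is smaller by $(\rho_{mix}-1)\,\delta\rho\cot^2\theta_W$.

\section{Weak Form Factors and Improved Born Approximation in Presence of
Gauge Boson Mixing}

For massless fermions, the matrix element of $e^+e^-\to f\bar f$ is a sum of
products of two chiral currents with coefficients $A_{\sigma\sigma'}$. We now
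keep the imaginary parts. Collecting the results of section 4, we have
\begin{equation}
\begin{split}
A_{\sigma\sigma'}={}&\bigl(1+\delta^{e\sigma}(s)\bigr)
\bigl(1+\delta^{f\sigma'}(s)\bigr)\,
(q^{e\sigma})^T\,\Gamma(s)^{-1}\,q^{f\sigma'}\\
&+A^{WW}_{\sigma\sigma'}
+\sum_{k,l}g_k^{e\sigma}g_l^{e\sigma}g_k^{f\sigma'}g_l^{f\sigma'}\,
b_{\sigma\sigma'}(z_k,z_l).
\end{split}
\label{amp}
\end{equation}
The $WW$ box has no neutral line and is that of the SM. The function
$b_{\sigma\sigma'}$ is the sum of the direct and the crossed box for two
abelian vector bosons with unit couplings. It is finite, and for $z_k=z_l$ it
is the function known from the SM $ZZ$ box. The $\gamma\gamma$ and
$\gamma Z_k$ boxes belong to the QED corrections. Together with these and with
real photon emission, (\ref{amp}) is the complete $O(\alpha)$ result, on and
off the resonances.

\nn
To obtain the four form factors used in \cite{LRR}, we remove the photon
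exchange and the $Z$ propagator with its complex squared mass $m_1^2$:
\[
\hat A_{\sigma\sigma'}=\frac{F(s-m_1^2)}{M_Z^2}
\Bigl[A_{\sigma\sigma'}-\frac{4\pi\alpha(s)Q_eQ_f}{s}\Bigr].
\]
With $T_f=T_3^{fL}$, a comparison of the four chiral structures gives
\begin{equation}
\begin{aligned}
\rho&=\frac{\hat A_{LL}-\hat A_{LR}-\hat A_{RL}+\hat A_{RR}}{T_eT_f},&
\rho\,\kappa_e\sin^2\theta_W&=\frac{\hat A_{RR}-\hat A_{RL}}{Q_eT_f},\\
\rho\,\kappa_{ef}\sin^4\theta_W&=\frac{\hat A_{RR}}{Q_eQ_f},&
\rho\,\kappa_f\sin^2\theta_W&=\frac{\hat A_{RR}-\hat A_{LR}}{T_eQ_f}.
\end{aligned}
\label{ff}
\end{equation}
These include the exchange of all extra bosons. For $f\neq e$ and $N_f$
colours, the improved Born cross section is
\begin{equation}
\frac{d\sigma}{d\cos\vartheta}=\frac{N_f\,s}{128\pi}
\Bigl[(|A_{LL}|^2+|A_{RR}|^2)(1+\cos\vartheta)^2
+(|A_{LR}|^2+|A_{RL}|^2)(1-\cos\vartheta)^2\Bigr].
\end{equation}
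For Bhabha scattering one adds the crossed amplitude before squaring.

\section{Structure of the Calculation}

{\bf Input:} $\alpha$, $G_\mu$, $M_Z$, $M_H$, $m_t$, $\alpha_s$ and the
hadronic vacuum polarisation, together with $K_{BC}$, $K_{CC}$, $m^2$ and the
charges $X$.
\begin{enumerate}
\item For a trial value of $M_W$, adjust $K_{BB}$ in (\ref{G0}) so that
$z_1=M_Z^2$, and determine $z_k$, $r_k$ and $x_k^f$. These values are used only
inside the loops. Other Born values change the result at two loops.
\item Evaluate $\Pi^{\rm SM}_{33}$, $\Pi^{\rm SM}_{11}$,
$\delta^{\rm SM}_{VB}$ and $\Lambda_2$ once for each $z_k$, and form
(\ref{delta}), (\ref{dVB}) and (\ref{S}).
\item Solve (\ref{MW}) for $M_W$ and iterate.
\end{enumerate}
{\bf Output:} $M_W$, the widths (\ref{geff}) and the form factors (\ref{ff}).
The pole observables require only loop functions that occur in the SM.

\appendix
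\numberwithin{equation}{section}
\section{Parameters of Specific Models and Singlet Higgs Fields}

Let canonically normalised fields $\hat B$ and $C$ couple as
$g_YY\hat B+[\tilde gY+g_X(B\!-\!L)]\,C$. Setting $B=g_Y\hat B+\tilde gC$
gives
\begin{equation}
K_{BB}=\frac1{g_Y^2},\qquad K_{BC}=-\frac{\tilde g}{g_Y^2},\qquad
K_{CC}=1+\frac{\tilde g^2}{g_Y^2},\qquad X=g_X(B\!-\!L).
\end{equation}
A dark photon has $g_X=0$. The left-right boson couples to
$g_Y[\alpha_{LR}T_{3R}-(B\!-\!L)/(2\alpha_{LR})]$ with
$T_{3R}=Y-(B\!-\!L)/2$, so that
\begin{equation}
\tilde g=\alpha_{LR}\,g_Y,\qquad
g_X=-\tfrac12\bigl(\alpha_{LR}+\alpha_{LR}^{-1}\bigr)g_Y .
\end{equation}
The $\chi$ model is the case $\alpha_{LR}=\sqrt{2/3}$. Further charged bosons
and doublets of these theories are assumed to be decoupled.

\nn
Suppose now that the masses come from $N$ complex singlets with linearly
independent charges and vacuum values $v_a$, as in \cite{PT,DRR} for $N=1$. We
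neglect their Yukawa couplings and label the doublet by $a=0$. The mass term is
$\frac12\sum_{a=0}^NF_aZ_a^2$ with $F_a=v_a^2/4$. Here $Z_0=Z$, and the other
$Z_a$ are linear combinations of the $C$. Define
\[
O_{ak}=\sqrt{F_a/z_k}\;Z_a(u_k).
\]
This matrix is orthogonal because $u_k^T\cM^2u_l=z_k\delta_{kl}$, and
$O_{0k}^2=r_k$. Let the orthogonal matrix $U_{aj}$ relate the radial modes to
the Higgs mass eigenstates $H_j$.

Each radial mode couples to its own $Z_a$ and its own phase as the SM Higgs
boson couples to $Z$ and $\chi$. By (\ref{spec}) and the argument leading to
(\ref{avchi}), the propagators of the radial modes, of the fields
$\sqrt{F_a}Z_a$ and of the phases are
\[
\sum_j\frac{U_{aj}U_{bj}}{t-M_{H_j}^2},\qquad
\sum_k\frac{O_{ak}O_{bk}\,z_k}{t-z_k},\qquad
\sum_k\frac{O_{ak}O_{bk}}{t-z_k}.
\]
The term $Z^2\av{H(t;z,M_H^2)}/16\pi^2$ of the neutral self energy, with $H$
from (\ref{H}), is therefore replaced by the quadratic form
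\begin{equation}
\frac1{16\pi^2}\sum_{a,b=0}^NZ_aZ_b\sum_{j,k}
U_{aj}U_{bj}O_{ak}O_{bk}\,H(t;z_k,M_{H_j}^2).
\label{singlet}
\end{equation}
The seagull diagrams contained in $H$ exist only for $a=b$. Each of them
depends on only one of the indices $j,k$, so orthogonality removes them from
(\ref{singlet}) for $a\ne b$, as required. In $\Pi_{11}$ one replaces
$H(t;w,M_H^2)$ by $\sum_jU_{0j}^2H(t;w,M_{H_j}^2)$.

The divergence of $H(t;z,M_H^2)$ is proportional to $z+t/12$ and independent of
$M_H$. The terms with $a\neq b$ are thus finite. The term $a=b=0$ has the same
divergence as before, and those with $a=b\ge1$ renormalise $F_a$ and $K_{CC}$.
Light fermion vertices and boxes are unchanged. Equations
(\ref{MW})--(\ref{kappaf}) and (\ref{amp}) remain valid, with (\ref{singlet})
included in $\Gamma_{33}$, $\Gamma_{3X}$ and $\Gamma_{XX}$. The relation
(\ref{null}) requires $U_{0j}=\delta_{0j}$.

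\section{Loop Functions and Analytic Tests}

Mass arguments are squared masses. With the ultraviolet pole $\Delta$, we use
\begin{align*}
B_0(t,a,b)&=\Delta-\int_0^1dx\,\ln\frac{xa+(1-x)b-x(1-x)t-i0}{\mu^2},\\
\dot B(t,a,b)&=\frac{B_0(t,a,b)-B_0(0,a,b)}t .
\end{align*}
The transverse SM self energies of \cite{Den}, Appendix B, define our functions
through
\begin{gather*}
\Sigma^{AA}=e^2\Pi_{QQ},\qquad
\Sigma^{AZ}=-\frac{eg}{c}(\Pi_{3Q}-s^2\Pi_{QQ}),\qquad \Sigma^W=g^2\Pi_{11},\\
\Sigma^{ZZ}=\frac{g^2}{c^2}(\Pi_{33}-2s^2\Pi_{3Q}+s^4\Pi_{QQ}),
\end{gather*}
where $c^2=1-s^2=w/z$ and $e=gs$. Their fermionic parts do not depend on $z$.
With $B_w=B_0(t,w,w)$, the bosonic parts are
\begin{equation}
\begin{split}
16\pi^2\Pi_{QQ}&=-(3t+4w)B_w+4wL_w,\\
16\pi^2\Pi_{3Q}&=-\bigl(\tfrac{19}6t+\tfrac{16}3w\bigr)B_w
+\tfrac{10}3wL_w-\tfrac19t,\\
16\pi^2\Pi^{\rm SM}_{33}&=-\bigl(\tfrac{13}4t+5w\bigr)B_w+3wL_w-\tfrac16t
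+H(t;z,M_H^2),\\
16\pi^2\Pi^{\rm SM}_{11}&=-\tfrac23s^2P_\gamma-\tfrac1{12}P_Z+H(t;w,M_H^2),
\end{split}
\end{equation}
where
\begin{align}
-12H(t;a,b)={}&(2b-10a-t)B_0(t,a,b)-2aL_a-2bL_b\nonumber\\
&-(a-b)^2\dot B(t,a,b)-\tfrac23t,
\label{H}\\
P_\gamma={}&(2w+5t)B_0(t,w,0)-2wL_w-w^2\dot B(t,w,0)+\tfrac13t,\\
P_Z={}&\bigl[(40c^2-1)t+(16c^2+54)w-10z\bigr]B_0(t,w,z)\nonumber\\
&-(16c^2+2)(wL_w+zL_z)+\tfrac23(4c^2-1)t\nonumber\\
&-(8c^2+1)(w-z)^2\dot B(t,w,z).
\end{align}
The entries with an index $X$ are vector current correlators:
\begin{equation}
\begin{split}
(\Pi_{3X},\Pi_{QX},\Pi_{XX})&=\sum_fN_f\,\bigl(\tfrac12T_f,\,Q_f,\,X_f\bigr)
X_f\,V_f(t),\\
12\pi^2V_f(t)&=(t+2m_f^2)B_0(t,m_f^2,m_f^2)-2m_f^2L_{m_f^2}-\tfrac13t .
\end{split}
\end{equation}
The divergence of $\Pi_{3X}$ cancels within each doublet. The vertex functions
are \cite{Hol}, with $x=a/(t+i0)$,
\begin{align}
\Lambda_2(t,a)&=-\tfrac72-2x-(2x+3)\ln(-x)
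+2(1+x)^2\bigl[{\rm Li}_2(1+1/x)-\tfrac{\pi^2}6\bigr],\\
\Lambda_3(t,a)&=\tfrac56-\tfrac23x+\tfrac23(2x+1)\sqrt{4x-1}\;\phi
-\tfrac83x(x+2)\phi^2 .
\end{align}
Here $\phi=\arcsin(1/\sqrt{4x})$ for $0<t<4a$, continued analytically
elsewhere. Both functions vanish at $t=0$.

\nn
{\bf Ultraviolet finiteness.} The coefficients of $\Delta/16\pi^2$ in the
bosonic parts are
\[
\Pi^{\rm SM}_{33},\ \Pi^{\rm SM}_{11}:\ z-2w-\tfrac{19}6t,\qquad
\Pi_{3Q}:\ -2w-\tfrac{19}6t,\qquad \Pi_{QQ}:\ -3t,
\]
and $2g^2$ for $\lambda$, $4g^2$ for $\delta_{VB}$. That of $\Delta_W$ is
therefore $\frac{43}6g^2$. In (\ref{S}) we find
\begin{align*}
S_{33}:&\quad\bigl(-\tfrac{19}6-4+\tfrac{43}6\bigr)(t-w)=0,\\
S_{3Q}:&\quad-2w-\tfrac{19}6t-2(2t-w)+\tfrac{43}6t=0 ,
\end{align*}
for every $z$. The divergence of $\hat\Pi_{QQ}$ is linear in $t$ and cancels
in $S_{QQ}$. The fermion loops cancel as in the SM.

\nn
{\bf Standard Model limit.} Let $r_1=1$, $h=0$ and $X=0$. Then $\lambda$ drops
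out of $\hat\Pi_{33}-2s^2\hat\Pi_{3Q}+s^4\hat\Pi_{QQ}$ at $t=M_Z^2$, and
(\ref{MW}) gives
\[
\Delta r=\Sigma^{AA\prime}(0)-\frac{\alpha}{\pi}L_w
-\frac{c^2}{s^2}\,\re\Bigl[\frac{\Sigma^{ZZ}(z)}{z}-\frac{\Sigma^W(w)}{w}\Bigr]
+\frac{\Sigma^W(0)-\re\Sigma^W(w)}{w}+\delta^{\rm SM}_{VB}.
\]
This is the known result \cite{Sir,Den}.

\nn
{\bf Special masses.} For $z=w$ the bosonic parts of $\Pi^{\rm SM}_{11}$ and
$\Pi^{\rm SM}_{33}$ coincide, as custodial symmetry requires. For $z\to0$ the
poles $1/z$ of $\frac23s^2P_\gamma$ and $\frac1{12}P_Z$ cancel.

\nn
{\bf Heavy bosons.} For large $z$, the logarithmic part of $B_0(t,z,a)$ is
\[
-\ln z\,\Bigl[1+\frac az+\frac{a(a+t)}{z^2}+O(z^{-3})\Bigr].
\]
The non-logarithmic terms of order $z$ are the same in $\Pi^{\rm SM}_{33}$ and
$\Pi^{\rm SM}_{11}$. The logarithmic terms are
\begin{equation}
\begin{split}
16\pi^2\Pi^{\rm SM}_{33}&\to-\bigl(z+\tfrac1{12}t+\tfrac34M_H^2\bigr)\ln z,\\
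16\pi^2\Pi^{\rm SM}_{11}&\to-\bigl(z+\tfrac1{12}t-\tfrac94w\bigr)\ln z .
\end{split}
\label{heavy}
\end{equation}
Further, $\Lambda_2(t,z)\to(t/z)\bigl[\frac23\ln(-z/t)+\frac{11}9\bigr]$.
Inserting these into (\ref{kernel}) yields (\ref{log}).

With $M_H^2=2\lambda_Hv^2$, eq.~(\ref{heavy}) contributes to
$[\Pi_{33}(0)-\Pi_{11}(0)]/F$ the amount
\[
-\frac{r_k}{16\pi^2}\Bigl(12\lambda_H+\frac92g^2\Bigr)\ln M_k .
\]
The Born shift of the $\rho$ parameter by a heavy boson is $r_k$. The bracket
agrees with the $\lambda_H$ and $g^2$ terms in the anomalous dimension of the
operator $|H^\dagger D_\mu H|^2$ \cite{JMT}, which were not used in the
derivation.

\end{document}
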